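# All local conservation laws of the compressible Euler equations on a Riemannian manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anco, Dar and Tufail classified the conserved integrals of compressible flow on a Riemannian manifold whose densities contain no derivatives of the fields. They left the case of arbitrary differential order open. We solve it for moving domains and for moving surfaces of every dimension, on every connected oriented Riemannian manifold of dimension $n\ge2$. The result covers every real-analytic equation of state in which the pressure depends on the density. We also prove that every generalized symmetry is a point symmetry.

## 1. Setting and results

Let $(M,g)$ be a connected oriented Riemannian manifold without boundary, of dimension $n\ge2$, and put $m=\lfloor n/2\rfloor$. The Euler equations are

$$u_t+\nabla_uu=-\rho^{-1}\nabla P,\qquad \rho_t+\operatorname{div}(\rho u)=0,\qquad S_t+\nabla_uS=0. \tag{1}$$

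We assume that $P(\rho,S)$ is smooth on $(0,\infty)\times\mathbb R$ and that $P_\rho\ne0$ on a dense set. We treat three cases.

* **(I) Isentropic flow:** $P=P(\rho)$, and $S$ is absent.
* **(II) Non-isentropic flow:** $P_S\neq0$ on a dense set.
* **(III) Passive entropy:** $P=P(\rho)$, and $S$ is kept as an unknown.

Every real-analytic $P$ with $P_\rho\not\equiv0$ is covered.

Write $\alpha=u^\flat$, $\omega=d\alpha$ and $\mu=\rho\,\mathrm{vol}$. The energy density is $E=\rho(\frac12|u|^2+e)$, where $\rho^2e_\rho=P$. We take $e=e(\rho)$ in (I) and (III). For the exceptional law

$$P=P_1(S)\rho^{1+2/n}+P_0,\qquad P_0\text{ constant}, \tag{2}$$

we take $\rho e=\frac n2P_1\rho^{1+2/n}-P_0$. The potential vorticity $q$ is defined by

$$q\mu=\omega^m\quad(n\text{ even}),\qquad q\mu=dS\wedge\omega^m\quad(n\text{ odd}).$$

A *differential function* is a smooth, possibly tensor-valued, function of $t$, $x$ and a finite jet of the fields. It must be defined for all jets with $\rho>0$. The operators $\nabla$, $d$ and $\mathcal L$ act as total derivatives. The total time derivative $D_t$ is computed using (1).

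A density $T$ is *trivial*, written $T\equiv0$, if all its variational derivatives vanish. Equivalently, it is a total divergence plus a function of $(t,x)$. It is *conserved* if $D_tT\equiv0$.

For $1\le p\le n-1$, a $p$-form $\beta$ is *conserved on moving surfaces* if $(D_t+\mathcal L_u)\beta$ is closed, and *trivial* if $d\beta=0$. These are the determining conditions of [1, §2].

### Previously known results

Anco, Dar and Tufail [1] classified the conserved densities and $p$-forms of order zero. They posed the problems of vorticity-dependent densities and of arbitrary order.

In $\mathbb R^n$, Anco and Dar [2] had classified densities of kinematic form and of a restricted vorticity form. First-order laws are treated in [3], under a restriction on the equation of state. Helicity and enstrophy integrals in all dimensions appear in Khesin and Chekanov [4]. Anco [5] constructed the moving-surface integrals listed below and asked whether there are others. Anco and Webb [6] generated hierarchies of invariants from known ones. None of these works excludes further laws of higher order.

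The closest result at arbitrary order is due to Shevyakov [7]. He classified the local symmetries and conservation laws of *incompressible* Euler flow in $\mathbb R^3$, and he leaves compressible systems open.

### New results

**Theorem 1 (moving domains).** *A density $T$ of any finite order is conserved if and only if $T\equiv T_0+C$, with $T_0$ and $C$ as follows. First,*

$$T_0=a(t)E+\rho\,g(Z,u)+\rho\, b(x),\qquad Z=Z_0(x)-t\nabla b,\qquad \mathcal L_Zg=-a'(t)\,g, \tag{3}$$

*where $a$ is constant unless $P$ has the form (2). Second, $C\,\mathrm{vol}$ is given by the table below.*

| | $n=2m$ | $n=2m+1$ |
|---|---|---|
| (I) | $f(q)\,\mu$ | $c\,\alpha\wedge\omega^m$ |
| (II) | $f_1(S)\,\mu+f_2(S)\,\omega^m$ | $f(S,q)\,\mu$ |
| (III) | $I\mu$ | $I\mu+c\,\alpha\wedge\omega^m$ |

*Here $c$ is a constant and $f,f_1,f_2$ are smooth functions. The function $I$ is any time-independent scalar differential invariant of $(\omega,\mu,S)$ under orientation-preserving diffeomorphisms.*

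The densities (3) are the mass, energy, momenta, Galilean momenta, similarity energy and Galilean energy of [1]. For example, isentropic flow in $\mathbb R^3$ has exactly $12$ independent local conservation laws, or $14$ if $P=P_1\rho^{5/3}+P_0$.

**Theorem 2 (moving surfaces).** *Let $1\le p\le n-1$. In cases (I) and (II), the conserved $p$-forms of any finite order are exactly the following, up to trivial forms.*

| | $p=2j$ | $p=2j+1$ |
|---|---|---|
| (I), $n$ even | $f(q)\,\omega^j$ | $c\,\alpha\wedge\omega^j$ |
| (I), $n$ odd | $0$ | $c\,\alpha\wedge\omega^j$ |
| (II), $n$ even | $f(S)\,\omega^j$ | $0$ |
| (II), $n$ odd | $f(S)\,\omega^j$ | $f(S,q)\,dS\wedge\omega^j$ |

*In case (III), $\beta$ is conserved if and only if $d\beta$ is a time-independent differential function of $(\omega,\mu,S)$ that commutes with orientation-preserving local diffeomorphisms.*

The new content of both theorems is completeness at every order. Both rest on the next result.

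Call $U$ the *active* fields: $U=(u,\rho,S)$ in (II), and $U=(u,\rho)$ otherwise. We also allow finitely many *passive* differential forms $\gamma$, which obey $\gamma_t=-\mathcal L_u\gamma$. In (III), $S$ is one of them.

**Theorem 3 (symmetries).** *Let $\eta[U,\gamma]$ be a differential function that solves the linearized equations for $U$. Then $\eta$ is independent of $\gamma$, and*

$$\eta=a(t)U_t-\nabla_ZU+\eta_0(t,x,U).$$

*Here $Z(t,x)$ is a conformal Killing field for each $t$. The velocity component of $\eta$ is $(D_t+\mathcal L_u)(au+Z)$.*

Section 6 shows that Theorem 1 fails when $P_\rho\equiv0$. We do not classify that degenerate case.

Our plan follows [7]: we classify the symmetries and then find the kernel of the Hamiltonian map. Complex null covectors also play a role there. Our transport equations are those of geometric optics for fluids, as in [8]. The main new tool is Lemma 4, which uses sound waves to vary the strain independently of any given finite-order function.

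## 2. Proof of Theorem 3

### 2.1 Notation

Work over a small open set of values $(\rho,S)$ on which $P_\rho\ne0$, and also $P_S\ne0$ in case (II). Such sets have dense union. There we may use $U=(u,P,S)$ as variables. In (I) and (III), omit the third component throughout this section.

Put $\mathcal D=D_t+\nabla_u$, $K=\rho P_\rho$ and $Gv=\nabla_vu$. Let $c$ be either square root of $P_\rho$, possibly imaginary. The equations read $\mathcal DU+A(\nabla)U=0$, where

$$A(\xi)(v,\pi,\sigma)=(\rho^{-1}\pi\xi,\;K\xi\cdot v,\;0).$$

The linearized equation for $\eta=(v,\pi,\sigma)$ is $D_t\eta+\mathcal A\eta=0$. Here $\mathcal A=\nabla_u+A(\nabla)+B$, and

$$B(v,\pi,\sigma)=\big(Gv-\rho^{-2}(\rho_P\pi+\rho_S\sigma)\nabla P,\;\; v\cdot\nabla P+(K_P\pi+K_S\sigma)\operatorname{div}u,\;\; v\cdot\nabla S\big).$$

Put $Q=\xi\cdot\xi$ and $\Pi=1-\xi\xi^T/Q$. For real $\xi\neq0$, the matrix $A(\xi)$ has two simple eigenvalues $\pm c|\xi|$. Its remaining spectral projection is $\Pi_0=\operatorname{diag}(\Pi,0,1)$, and $A\Pi_0=\Pi_0A=0$.

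On pairs $(v,\sigma)$ define

$$\hat\xi=(\xi,0),\qquad \bar\Pi=\operatorname{diag}(\Pi,1),\qquad \bar B(v,\sigma)=(Gv-\sigma s,\;v\cdot\nabla S),\qquad s=\rho^{-2}\rho_S\nabla P,$$

$$\Gamma_0=\bar B+Q^{-1}\big((G^T-G)\xi,\;-\xi\cdot\nabla S\big)\,\hat\xi^{\,T}.$$

Suppose $f[U]$ has order at most $j$. Let $f^{[j]}(\kappa)w$ be its derivative with respect to the $j$th derivatives of $U$ in the direction $\kappa^{\otimes j}\otimes w$. Such directions span all variations of the $j$th derivatives. The chain rule gives

$$(\nabla_if)^{[j+1]}(\kappa)=\kappa_if^{[j]}(\kappa),\qquad (\mathcal Df)^{[j+1]}(\kappa)=-f^{[j]}(\kappa)A(\kappa). \tag{4}$$

For a function of $(x,U,\nabla U)$ and a symmetric matrix $h$, let $\partial_h$ be the derivative with respect to $G$ in the direction $h$.

### 2.2 Two lemmas

**Lemma 4.** *Let $r[U,\gamma]$ be a tensor-valued differential function. Let $N$ and $H$ be linear maps depending only on $(x,U,\nabla U)$. If $\mathcal Dr=Nr$ and $Hr=0$, then $(\partial_hH)r=0$ for every symmetric $h$.*

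*Proof.* Put $H_0=H$ and $H_{j+1}=\mathcal DH_j+H_jN$. Then $H_jr=0$ for all $j$. By (4), $H_j$ has order at most $j+1$, and

$$H_j^{[j+1]}(\kappa)=H^{[1]}(\kappa)(-A(\kappa))^j.$$

Choose $j$ even and larger than the order of $r$. Take $w=(\kappa,0,0)$, so that $A(\kappa)^2w=c^2|\kappa|^2w$. Differentiate $H_jr=0$ in the direction $\kappa^{\otimes(j+1)}\otimes w$, which does not change $r$. The result is

$$(c|\kappa|)^j(\partial_{\kappa\otimes\kappa}H)r=0.$$

The matrices $\kappa\otimes\kappa$ span the symmetric matrices. ∎

**Lemma 5.** *Let $R(\xi)$ be a linear map from a tensor bundle to the pairs $(v,\sigma)$. Assume it is a homogeneous polynomial of degree $k\ge0$ in $\xi$, with differential functions as coefficients. Assume also that $\hat\xi^TR=0$ and*

$$\mathcal DR=\Phi(R)-(z\cdot\xi)\bar\Pi,\qquad \Phi(R):=\bar\Pi\big((G^T\xi)\cdot\partial_\xi R-\bar BR\big)+R\Gamma, \tag{5}$$

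*in one of the following two situations.*

*(a) The $z$-term is absent, and $\Gamma$ depends only on $(x,U,\nabla U)$.*

*(b) $R$ acts on pairs, $R\hat\xi=0$ and $\Gamma=\Gamma_0$. The vector $z$ is a differential function, and $z=0$ unless $k=1$.*

*Then $R=0$ and $z=0$.*

*Proof.* Let $V$ be the velocity row of $R$ and $\Sigma$ its $\sigma$-row. Thus $\xi^TV=0$. Call situation (b) with $k=1$ the *special case*.

Let $\mathcal Q$ be the bundle of matrices whose entries are homogeneous polynomials of degree $k+2$ divided by $Q$. Let $\mathcal P_j\subset\mathcal Q$ consist of the polynomial matrices whose velocity row is divisible by $Q^j$. Let $\mathcal Z=\{(y\cdot\xi)\bar\Pi:y\in TM\}$ in the special case, and $\mathcal Z=0$ otherwise. These subbundles are parallel.

Since $n\ge2$, the polynomial $Q$ is squarefree. Hence a polynomial vanishing on the complex cone $Q=0$ is divisible by $Q$. In particular, a linear form vanishing on the cone is zero. It follows that $\mathcal P_0\cap\mathcal Z=0$.

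Apply to (5) a projection $\mathcal Q\to\mathcal P_0$ that kills $\mathcal Z$. This gives an equation $\mathcal DR=NR$ of the kind required in Lemma 4.

Suppose that $R$ takes values in $\mathcal P_j$, and write $V=Q^jW$. Then $\mathcal DR\in\mathcal P_j$, so $\Phi(R)\in\mathcal P_j+\mathcal Z$. Apply Lemma 4 with $H$ equal to $\Phi$ followed by the quotient map. We obtain

$$(\partial_h\Phi)(R)\in\mathcal P_j+\mathcal Z. \tag{6}$$

Differentiating $\xi^TV=0$ gives $\xi^T\big((h\xi)\cdot\partial_\xi V\big)=-(h\xi)^TV$. So the velocity row of $(\partial_h\Phi)(R)$ is

$$(h\xi)\cdot\partial_\xi V-hV+2Q^{-1}\xi\,(h\xi)^TV+V\partial_h\Gamma .$$

In both situations $\partial_h\Gamma$ is independent of $\xi$. Modulo polynomial multiples of $Q^j$, this row therefore equals

$$2Q^{j-1}\big[\,j(\xi\cdot h\xi)W+\xi\,(h\xi)^TW\,\big]. \tag{7}$$

By linearity, $h$ may be complex. At a complex null vector $\xi\ne0$, the vector $y=h\xi$ is then arbitrary.

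*Outside the special case.* By (6), the bracket in (7) vanishes on the cone. Multiplying it on the left by $y^T$ gives

$$(j+1)(y\cdot\xi)\,y^TW=0\qquad\text{for all }y.$$

Thus $W$ vanishes on the cone, and $R\in\mathcal P_{j+1}$. By induction, $V$ is divisible by every power of $Q$, so $V=0$.

In case (II), the velocity row of (5) now reads $(\Pi s)\Sigma=0$. Since $\Pi s\neq0$ for a dense set of jets and vectors $\xi$, we get $\Sigma=0$.

*The special case.* Write $V=(V_v,V_\sigma)$ and $\Sigma=(\Sigma_v,\Sigma_\sigma)$. Take $j=0$, multiply the velocity row of (6) by $Q$, and restrict to the cone. This shows that $y^TV$ is a multiple of $\hat\xi^T$ for every $y$. So on the cone, $V_\sigma=0$ and $V_v$ has rank at most one.

The matrix $V_v$ is linear in $\xi$ and satisfies $V_v\xi=0$ and $\xi^TV_v=0$. Its coefficient tensor is therefore totally antisymmetric. A skew matrix of rank at most one is zero. Hence the linear polynomial $V$ vanishes on the cone, and so $V=0$.

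If there is no $\sigma$-component, (5) now gives $z=0$. Otherwise the velocity row of (5) gives

$$\Sigma_\sigma=0,\qquad (\Pi s)\Sigma_v=(z\cdot\xi)\Pi.$$

Taking the trace and using $\Sigma_v\xi=0$ yields $\Sigma_vs=(n-1)\,z\cdot\xi$. The $\sigma\sigma$-entry of (5) gives $\Sigma_vs=-z\cdot\xi$. Hence $z=0$, and then $\Sigma_v=0$. ∎

### 2.3 Independence of the passive fields

We write differential operators using symmetrized covariant derivatives. Commuting two derivatives lowers the order by two. Curvature therefore does not enter the top two orders of a composition.

Write the passive equations as $\mathcal D\gamma+\Gamma\gamma=0$, where $\Gamma$ is linear in $G$. Let $\mathcal R$ be the linearization of $\eta$ with respect to $\gamma$. Linearizing $D_t\eta+\mathcal A\eta=0$ gives

$$D_t\mathcal R+\mathcal A\mathcal R-\mathcal R(\nabla_u+\Gamma)=0,$$

where $D_t$ acts on the coefficients of $\mathcal R$.

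Suppose $\mathcal R$ has order at most $k$, with $k\ge0$. Let $R$ and $R_-$ be its symbols of degrees $k$ and $k-1$. The terms of degree $k+1$ give $AR=0$. So $R$ has no $\pi$-row, and $\hat\xi^TR=0$. With $A^i=\partial_{\xi_i}A$, the terms of degree $k$ give

$$\mathcal DR-(G^T\xi)\cdot\partial_\xi R+BR-R\Gamma+A^i\nabla_iR+AR_-=0.$$

The projection $\Pi_0$ kills the last two terms, because $\nabla_iR$ has no $\pi$-row. What remains is situation (a) of Lemma 5, so $R=0$. Descending on $k$ gives $\mathcal R=0$. Thus $\eta$ is independent of $\gamma$.

### 2.4 The symbol equations

Now let $\mathcal R$ be the linearization of $\eta$ with respect to $U$. Suppose it has order at most $k$, with $k\ge1$, and define $R,R_-$ as before. By the symmetry of second variations,

$$D_t\mathcal R+[\mathcal A,\mathcal R]+\delta_\eta\mathcal A=0,$$

where $\delta_\eta$ denotes variation in the direction $\eta$. The terms of degree $k+1$ give $[A,R]=0$. The terms of degree $k$ give

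$$\mathcal DR-(G^T\xi)\cdot\partial_\xi R+[B,R]+A^i\nabla_iR-\partial_{\xi_i}R\,\nabla_iA+[A,R_-]+\delta_{k1}(v\cdot\xi+\delta_\eta A)=0. \tag{8}$$

**The acoustic part.** Let $\mathsf e$ and $\mathsf e^*$ be right and left eigenvectors of $A$ for $\lambda=c|\xi|$, with $\mathsf e^*\mathsf e=1$. They are also eigenvectors of $R$, with an eigenvalue $\vartheta$.

Multiply (8) by $\mathsf e^*$ on the left and by $\mathsf e$ on the right. Both commutators vanish. For each derivative $\partial$ we have $\mathsf e^*(\partial R)\mathsf e=\partial\vartheta$. Differentiating the eigenvector equations gives

$$\mathsf e^*A^i(\nabla_iR)\mathsf e=\partial_{\xi_i}\lambda\,\nabla_i\vartheta+(\partial_{\xi_i}\mathsf e^*)(\lambda-A)(\vartheta-R)\nabla_i\mathsf e,$$

$$\mathsf e^*(\partial_{\xi_i}R)(\nabla_iA)\mathsf e=\partial_{\xi_i}\vartheta\,\nabla_i\lambda+(\partial_{\xi_i}\mathsf e^*)(\vartheta-R)(\lambda-A)\nabla_i\mathsf e.$$

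The final terms of these two lines agree, since $[A,R]=0$. With $\nu=\xi/|\xi|$ we obtain

$$\mathcal D\vartheta+c\nabla_\nu\vartheta-(G^T\xi+|\xi|\nabla c)\cdot\partial_\xi\vartheta+\delta_{k1}(v\cdot\xi+|\xi|\delta_\eta c)=0. \tag{9}$$

**The transport part.** Suppose that

$$R=-(X\cdot\xi)-aA+R_0,\qquad AR_0=R_0A=0, \tag{10}$$

where $X$ and $a$ are independent of $\xi$ and vanish if $k\ge2$. We verify (10) in §2.5 and §2.6.

Multiply (8) by $\Pi_0$ on both sides. Every term containing $A$ or a derivative of $A$ vanishes. Indeed, $R$ commutes with $\Pi_0$, and

$$(\nabla_iA)\Pi_0=(\mathcal DA)\Pi_0=(\delta_\eta A)\Pi_0=\Pi_0A^i\Pi_0=0.$$

Regard $R_0$ as acting on pairs. We are left with

$$\bar\Pi\,\mathcal G\,\bar\Pi+(z\cdot\xi)\bar\Pi=0,\qquad \mathcal G=\mathcal DR_0-(G^T\xi)\cdot\partial_\xi R_0+[\bar B,R_0],$$

where $z=\delta_{k1}(v-\mathcal DX+GX)$. From $R_0\hat\xi=0$ we get

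$$\mathcal G\hat\xi=R_0\big((G^T-G)\xi,\,-\xi\cdot\nabla S\big).$$

Substituting $\bar\Pi=1-\hat\xi\hat\xi^T/Q$ for the right-hand projection gives (5) for $R_0$, with $\Gamma=\Gamma_0$. By Lemma 5(b),

$$R_0=0,\qquad z=0. \tag{11}$$

### 2.5 Orders $k\ge2$

Suppose $\vartheta$ has order at most $j$ in $U$, with $j\ge1$. By (4) and (9),

$$\vartheta^{[j]}(\kappa)\,\big(c\,\nu\cdot\kappa-A(\kappa)\big)=0.$$

The matrix in parentheses is invertible when $\kappa$ is neither parallel nor orthogonal to $\nu$. Such $\kappa$ are dense because $n\ge2$. So $\vartheta^{[j]}=0$, and by descent $\vartheta$ has order zero.

The terms of (9) that are linear in $\nabla U$ now give

$$\vartheta_U\big(c\,\nu\cdot\kappa-A(\kappa)\big)(y,0,0)=(\kappa\cdot\partial_\xi\vartheta)(\xi\cdot y)\qquad\text{for all }\kappa,y. \tag{12}$$

Take $y=\xi$ and $\kappa\perp\xi$. The left side vanishes, so $\vartheta$ is radial in $\xi$. Thus $\vartheta=\vartheta_*(t,x,U)|\xi|^k$.

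Next take $y=\kappa$ and $\xi=\nu$. The part of (12) that is even in $\nu$ says that $k\vartheta_*(\nu\cdot\kappa)^2$ is independent of the unit vector $\nu$. Hence $\vartheta=0$.

This holds for both signs of $c$, so $AR=RA=0$. Then (10) holds with $R_0=R$, and (11) gives $R=0$. By descent, $\eta$ has order at most one.

### 2.6 Order one

The matrix $R$ commutes with $A$, and $A$ has distinct eigenvalues on the plane $\operatorname{im}A$. So $R=a_0+a_1A$ on that plane, and

$$R(0,1,0)=(a_1\xi/\rho,\,a_0,\,0).$$

This vector is linear in $\xi$. Hence $a_0$ is linear in $\xi$ and $a_1$ is independent of $\xi$. Thus (10) holds, and (11) gives

$$R=-(X\cdot\xi)-aA,\qquad v=\mathcal DX-GX=(D_t+\mathcal L_u)X.$$

Insert $\vartheta=-X\cdot\xi-ac|\xi|$ into (9). The result is

$$c^2\nabla_\nu a+c\,(\nu\cdot\nabla_\nu X-a\,\nu\cdot G\nu)+\mathcal D(ac)-\nabla_Xc-\delta_\eta c=0.$$

The part that is odd in $\nu$ says that the total gradient of $a$ vanishes. So $a=a(t)$.

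Put $Z=X-au$. The even part says that $\nu\cdot\nabla_\nu Z$ is independent of the unit vector $\nu$. If $Z$ has order at most $j$, with $j\ge0$, then by (4) the product $(\nu\cdot\kappa)(\nu\cdot Z^{[j]}(\kappa)w)$ is independent of $\nu$. It vanishes for $\nu\perp\kappa$, so $Z^{[j]}=0$. Hence $Z=Z(t,x)$, and $Z$ is conformal Killing.

It remains to pass from the dense set of §2.1 to all jets. Independence of $\gamma$ and the bound on the order extend by continuity. In the original variables, the density row of $R$ sends $(\delta u,\delta\rho,\delta S)$ to $-a\rho\,\xi\cdot\delta u-(X\cdot\xi)\delta\rho$. So $a$ and $X$ extend smoothly to all jets, and the identities proved for them extend by continuity.

Finally, $\eta-aU_t+\nabla_ZU$ has zero first-order symbol, so it has order zero. This proves Theorem 3. ∎

## 3. Reduction to Casimirs

For a density $T$, define $X_T$, $J_T$ and $T_\chi$ by

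$$\delta\!\int T\,\mathrm{vol}=\int\Big(\delta\alpha(X_T)\,\mu+J_T\,\delta\mu+\sum_\chi\delta\chi\wedge T_\chi\Big).$$

Here the variations have compact support, and $\chi$ runs over $S$ and any further passive forms. Define a 1-form $\kappa_T$ by

$$\int\kappa_T(Y)\mu=\sum_\chi\int\mathcal L_Y\chi\wedge T_\chi$$

for all compactly supported $Y$. If $S$ is the only $\chi$, then $\kappa_T$ is a multiple of $dS$.

The Hamiltonian vector field $\eta_T$ has components

$$\eta_\alpha=-\iota_{X_T}\omega-dJ_T+\kappa_T,\qquad \eta_\mu=-\mathcal L_{X_T}\mu,\qquad \eta_\chi=-\mathcal L_{X_T}\chi. \tag{13}$$

We use two standard facts.

* Formula (13) is the semidirect-product Lie–Poisson structure [9], written with $\alpha$ in place of the momentum $\alpha\otimes\mu$. The Hamiltonian $E$ generates (1) and the passive equations.
* For a Hamiltonian evolution system, the Hamiltonian vector field of a conserved density solves the linearized equations [10, Theorem 7.15].

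So Theorem 3 applies to the active components of $\eta_T$ whenever $T$ is conserved.

Consider the variations

$$\delta\alpha=\iota_Y\omega+d\varphi+\psi\,dS,\qquad\delta\mu=\mathcal L_Y\mu,\qquad\delta\chi=\mathcal L_Y\chi, \tag{14}$$

where $\psi=0$ except in case (II). By Cartan's formula, they are the sums of infinitesimal diffeomorphisms and *gauge transformations* $\alpha\mapsto\alpha+d\varphi+\psi\,dS$. Integration by parts gives

$$(\delta T)\,\mathrm{vol}=\eta_\alpha(Y)\mu+\varphi\,\eta_\mu-\psi\,\eta_S\,\mu+\text{an exact form}. \tag{15}$$

Call $C$ a *Casimir* if the active components of $\eta_C$ vanish. By (15), this means that $\int\delta C\,\mathrm{vol}=0$ for all compactly supported $(Y,\varphi,\psi)$.

The time evolution has the form (14), with $(Y,\varphi,\psi)=(-u,-E_\rho,e_S)$. Hence

$$D_tC\equiv\partial_tC\quad\text{for every Casimir }C, \tag{16}$$

where $\partial_t$ acts only on the explicit time dependence.

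**Proposition 6.** *A density $T$ for (1) is conserved if and only if $T\equiv T_0+C$, where $T_0$ is as in (3) and $C$ is a time-independent Casimir.*

*Proof.* Let $T$ be conserved, and let $a,Z$ be given by Theorem 3. The density $aE+\rho g(Z,u)$ generates $(aD_t-\mathcal L_Z)(\alpha,\mu,S)$. Put

$$T'=T-aE-\rho g(Z,u),\qquad \eta'=\eta_{T'}.$$

By Theorem 3, the active components of $\eta'$ have order zero, and

$$\eta'_\alpha=\lambda\alpha+Z_t^\flat,\qquad\text{where }\ \mathcal L_Zg+a'g=\lambda(t,x)\,g.$$

*The entropy component.* In case (II), (13) shows that $\eta'_S$ vanishes at jets with $dS=0$. Since it has order zero, $\eta'_S=0$.

*The density component.* By (13), the order-zero form $\eta'_\mu$ is a total divergence. So $\eta'_\mu=r(t,x)\,\mathrm{vol}$.

With $X=au+Z$, the density component of $\eta_T$ is $-\mathcal L_X\mu+r\,\mathrm{vol}$. Its velocity component is $v=(D_t+\mathcal L_u)X$. The linearized continuity equation $(D_t+\mathcal L_u)\eta_\mu+\mathcal L_v\mu=0$ therefore reduces to $r_t+\operatorname{div}(ru)=0$. The coefficient of $\operatorname{div}u$ gives $r=0$.

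*The velocity component.* Evaluate (13) on $\alpha=df$, $\rho=1$, $S=0$, and write $J[f]$ for the value of $J_{T'}$. Then

$$\lambda\,df+Z_t^\flat=-dJ[f].$$

Taking $f=0$ gives $Z_t=-\nabla b$, with $b=J[0]$. So $\lambda\,df$ is closed for every $f$, which forces $d\lambda=0$. It follows that $\lambda f+J[f]-b$ is constant on $M$.

Choose $f$ equal to $1$ near one point and to $0$ near another. At both points $J[f]=b$, because $J[f]$ depends only on a jet of $df$. Hence $\lambda=0$.

Thus $\eta'$ has the same active components as the Hamiltonian field of $\rho b$. So $C=T-T_0$ is a Casimir, where $T_0=aE+\rho g(Z,u)+\rho b$.

*Time dependence.* Use the balance laws of energy, momentum and mass, together with $\mathcal L_Zg=-a'g$ and $Z_t=-\nabla b$. They give

$$D_tT_0\equiv W:=a'\,\big(\rho e-\tfrac n2P\big)+\rho\,b_t. \tag{17}$$

By (16), $W\equiv-\partial_tC$, so $W$ is a Casimir. In particular, $-dW_\rho+\rho^{-1}W_S\,dS=0$.

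The terms free of $d\rho$ and $dS$ give $db_t=0$. We may subtract a function of $t$ from $b$, so we can assume $b_t=0$.

If $a'\not\equiv0$, the coefficients of $d\rho$ and $dS$ give $\rho e-\frac n2P=\rho f(S)+\text{const}$. Since $P=\rho^2e_\rho$, this is a linear ordinary differential equation for $e$. Its solutions are

$$e=k(S)\rho^{2/n}+f(S)+\text{const}/\rho.$$

So $P$ has the form (2). With our normalization of $e$, the quantity $\rho e-\frac n2P$ is then constant.

In either case $W\equiv0$. Hence $\partial_tC\equiv0$, and $C\equiv C|_{t=0}$. The converse follows from (16) and (17). ∎

## 4. Advected forms

Call a form-valued differential function $\Theta[\alpha,\mu,S]$ *natural* if $\delta\Theta=\mathcal L_Y\Theta$ for all variations (14).

Integrating this condition shows that $\Theta$ is gauge invariant and commutes with flows of compactly supported vector fields. On a connected manifold, compositions of such flows realize every finite jet of an orientation-preserving local diffeomorphism. So a natural form is given by one formula, independent of $x$, in all positively oriented charts.

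**Proposition 7.** *We have $(D_t+\mathcal L_u)\Theta=0$ if and only if $\Theta$ is natural and time-independent.*

*Proof.* The evolution has the form (14) with $Y=-u$. So every natural $\Theta$ satisfies $(D_t+\mathcal L_u)\Theta=\partial_t\Theta$. It remains to show that $(D_t+\mathcal L_u)\Theta=0$ implies naturality.

Adjoin a passive form $\gamma$ of complementary degree. Then $T\,\mathrm{vol}=\gamma\wedge\Theta$ is conserved. The active components of $\eta_T$ are linear in $\gamma$. By Theorem 3 they are independent of $\gamma$, so they vanish. For compactly supported $(Y,\varphi,\psi)$, (15) gives

$$0=\int(\mathcal L_Y\gamma\wedge\Theta+\gamma\wedge\delta\Theta)=\int\gamma\wedge(\delta\Theta-\mathcal L_Y\Theta).$$

Since $\gamma$ is arbitrary, $\Theta$ is natural. ∎

**Proposition 8.** *In cases (I) and (II), the time-independent natural forms are exactly the following combinations, with smooth coefficients.*

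| | generators | coefficients |
|---|---|---|
| (I), $n$ odd | $\omega^j\ (j\le m)$, $\ \mu$ | constants |
| (I), $n$ even | $\omega^j$, $\ dq\wedge\omega^j\ (j<m)$, $\ \mu$ | $f(q)$ |
| (II), $n$ even | $1$, $\ dS\wedge\omega^j\ (j<m)$, $\ \mu$ | $f(S)$ |
| (II), $n$ odd | $1$, $\ dq$, $\ dS\wedge\omega^j$, $\ dS\wedge dq\wedge\omega^j\ (j<m)$, $\ \mu$ | $f(S,q)$ |

*Proof.* The listed forms are clearly natural. Conversely, let $\Theta$ be natural.

*Normal forms.* For a dense open set of jets, we can choose coordinates and a gauge in which $\alpha=\sum x_i\,dy_i$ and the following hold.

| | generic condition | coordinates | $\mu$ |
|---|---|---|---|
| (I), $n$ odd | $\omega^m\ne0$ | $z,x_i,y_i$ | $dz\wedge\omega^m$ |
| (I), $n$ even | $q\ne0$, $dq\ne0$ | $x_i,y_i$, with $x_1=q$ | $\omega^m/q$ |
| (II), $n$ even | $dS\wedge\omega^{m-1}\neq0$ | $S,z,x_i,y_i$ | $dS\wedge dz\wedge\omega^{m-1}$ |
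| (II), $n$ odd | $q\neq0$, $dS\wedge dq\ne0$ | $S,x_i,y_i$, with $x_1=q$ | $dS\wedge\omega^m/q$ |

The first row is Darboux's theorem for a closed 2-form of maximal rank, followed by a change of $z$. The second is the version of Darboux's theorem in which a given function with nonzero differential is the first coordinate.

The last two rows follow by applying the first two on the level sets of $S$, with $S$ as a parameter. Then $\alpha-\sum x_idy_i$ is closed on each level set, so it locally equals $d\varphi+\psi\,dS$.

It follows that the components of $\Theta$ at the base point depend only on the values listed under "coefficients". Moreover, $\Theta$ at the base point is invariant under every affine map that fixes the point and preserves the normal form up to gauge.

*Invariant forms at the base point.* Call a pair $(x_i,y_i)$ *free* unless $x_i=q$. Centre the free coordinates at the base point, and let $\omega'$ be the sum of $dx_i\wedge dy_i$ over the free pairs.

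We may rescale each free pair by $(\tau,\tau^{-1})$, and we may permute the free pairs. Invariance under these maps shows that their differentials enter $\Theta$ only through powers of $\omega'$.

In case (I) with $n$ odd, $\Theta$ is therefore a combination of the forms $\omega^j$ and $dz\wedge\omega^j$. The shears $z\mapsto z+\ell(x,y)$, with $\ell$ linear, exclude $dz\wedge\omega^j$ unless $j=m$.

In case (I) with $n$ even, $\Theta$ is a combination of

$$\omega^j,\qquad dx_1\wedge\omega^j,\qquad dy_1\wedge\omega'^j,\qquad dx_1\wedge dy_1\wedge\omega'^j\qquad(j<m).$$

Let $q_0$ be the value of $q$ at the base point. The shear $y_1\mapsto y_1+x_1-q_0$ excludes the third type.

Now let $\ell$ be linear in the free coordinates. The Hamiltonian flow of $(x_1-q_0)\ell$ preserves $\omega$ and $q$. It changes a form of the fourth type at the rate $\pm dx_1\wedge d\ell\wedge\omega'^j$. This excludes the fourth type unless $j=m-1$, when it is a multiple of $\mu$.

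In case (II), write $\Theta=\Theta'+dS\wedge\Theta''$, where $\Theta'$ and $\Theta''$ contain no $dS$. The preceding arguments apply to both, in dimension $n-1$.

We may also translate each level set by $(S-S_0)w$. Here $S_0$ is the base value and $w$ is a constant vector tangent to the level sets, with $dq(w)=0$ when $n$ is odd. This map preserves $\mu$ and changes $\alpha$ by a gauge transformation. Invariance gives $\iota_w\Theta'=0$. So $\Theta'$ is a scalar or, for odd $n$, a multiple of $dq$.

This proves the list at generic jets.

*Smoothness of the coefficients.* Evaluating $\Theta$ on the normal forms shows that the coefficients are smooth, except possibly at $q=0$. To treat $q=0$, use the model

$$\omega=x_1\,dx_1\wedge dy_1+\omega',\qquad \mu=m\,dx_1\wedge dy_1\wedge\omega'^{\,m-1},$$

with an extra factor $dS$ in $\mu$ in case (II). Here $q=x_1$. The listed generators are linearly independent at every point of the model, including those with $x_1=0$.

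The smooth form $\Theta$ lies in their span for $x_1\ne0$, hence everywhere. So its coefficients extend smoothly across $q=0$. By density, the resulting formula holds at all jets. ∎

## 5. Proofs of Theorems 1 and 2

### Theorem 1 in cases (I) and (II)

The integral of each form in the table of Theorem 1 is unchanged by compactly supported diffeomorphisms and gauge transformations. So each is a Casimir. By Proposition 6, it remains to classify the time-independent Casimirs $C$.

The first variation of an invariant functional is equivariant. Hence the scalar $J_C$ and the $(n-1)$-form $\Omega_C=\iota_{X_C}\mu$ are natural. By Proposition 8, $\Omega_C$ has the form in the middle column below. Direct variation gives the last column.

| | $\Omega_C$ | a Casimir and its form $\Omega$ |
|---|---|---|
| (I), $n$ odd | $c\,\omega^m$ | $\alpha\wedge\omega^m\ \mapsto\ (m+1)\,\omega^m$ |
| (I), $n$ even | $f(q)\,dq\wedge\omega^{m-1}$ | $F(q)\mu\ \mapsto\ mF''dq\wedge\omega^{m-1}$ |
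| (II), $n$ even | $f(S)\,dS\wedge\omega^{m-1}$ | $F(S)\omega^m\ \mapsto\ mF'dS\wedge\omega^{m-1}$ |
| (II), $n$ odd | $f(S,q)\,dS\wedge dq\wedge\omega^{m-1}$ | $F(S,q)\mu\ \mapsto\ \pm mF_{qq}\,dS\wedge dq\wedge\omega^{m-1}$ |

After subtracting a listed Casimir, we may therefore assume $X_C=0$. Then $C\equiv C|_{\alpha=0}$, so $J_C$ does not depend on $\alpha$. By Proposition 8, $J_C=f(S)$, which is a constant in case (I).

Subtract $\rho f(S)$. In case (I) this is a multiple of the mass, which belongs to (3). Now $X_C=0$ and $J_C=0$.

If $S$ is present, (13) gives $\kappa_C=0$. So $\delta C/\delta S$ vanishes wherever $dS\ne0$, and hence everywhere. Thus $C\equiv0$. ∎

### Theorem 1 in case (III)

The listed forms are again Casimirs. For the converse we use a scaling argument familiar from the theory of natural operators [11].

Let $C$ be a time-independent Casimir. As above, $J_C$ and $\Omega_C$ are natural. Let $C_\varepsilon$, $J_\varepsilon$ and $\Omega_\varepsilon$ be $C$, $J_C$ and $\Omega_C$ evaluated on $(\alpha,\varepsilon^{-n}\mu,S)$.

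Apply naturality to the coordinate dilation $x\mapsto\varepsilon x$. It shows that $J_\varepsilon$ and $\varepsilon^{n-1}\Omega_\varepsilon$ are obtained from $J_C$ and $\Omega_C$ by the substitution

$$\partial^j\omega\mapsto\varepsilon^{j+2}\partial^j\omega,\qquad\partial^jS\mapsto\varepsilon^j\partial^jS,\qquad\partial^j\mu\mapsto\varepsilon^j\partial^j\mu .$$

So both are smooth up to $\varepsilon=0$. Since $\partial_\varepsilon C_\varepsilon\equiv-n\varepsilon^{-n-1}\rho J_\varepsilon$, we have

$$C-\rho I_\varepsilon\equiv C_\varepsilon,\qquad I_\varepsilon=-n\int_\varepsilon^1\tau^{-n-1}J_\tau\,d\tau. \tag{18}$$

By Taylor's theorem, $I_\varepsilon$ is a combination of $\varepsilon^{-n},\dots,\varepsilon^{-1},\log\varepsilon$ and $1$, plus a remainder. The remainder tends to zero locally uniformly with all derivatives in the jet variables. The expansion is unique, so its coefficients are natural scalars. Let $I$ be the constant term.

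Take the variational derivative of (18) with respect to $\alpha$, and compare constant terms. This shows that $\Omega_{C-\rho I}$ is the Taylor coefficient of order $n-1$ of $\varepsilon^{n-1}\Omega_\varepsilon$.

Use coordinates in which $\mu$ is the standard volume form. This coefficient is then an $SL(n)$-equivariant polynomial in the $\partial^j\omega$ ($j\ge0$) and the $\partial^jS$ ($j\ge1$), with coefficients depending on $S$. Each monomial carries exactly $n-1$ covariant indices.

The representation $\Lambda^{n-1}\mathbb R^n$ occurs exactly once in $(\mathbb R^n)^{\otimes(n-1)}$. So, after polarization, each term is a multiple of the total alternation of its indices. Alternation kills all derivatives of $\omega$, because $d\omega=0$. It also kills all derivatives of $S$ of order at least two. Hence

$$\Omega_{C-\rho I}=f(S)\,\omega^m\quad(n\text{ odd}),\qquad \Omega_{C-\rho I}=f(S)\,dS\wedge\omega^{m-1}\quad(n\text{ even}).$$

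This form is closed, because $\eta_\mu=0$ for a Casimir. So $f$ is constant when $n$ is odd.

Subtract a multiple of $\alpha\wedge\omega^m$ if $n$ is odd, or a suitable $F(S)\omega^m=F(S)q\mu$ if $n$ is even. The remaining Casimir $C'$ has $X_{C'}=0$, so its component $\eta_S$ also vanishes. It is therefore a Casimir in the sense of case (II), a notion that does not involve $P$. The previous proof gives $C'\equiv\rho f_1(S)$, which can be absorbed into $\rho I$. ∎

### Theorem 2

A form $\beta$ is conserved exactly when $(D_t+\mathcal L_u)d\beta=0$. By Proposition 7, this means that $d\beta$ is natural and time-independent. This settles case (III).

In cases (I) and (II), apply Proposition 8 to $d\beta$, which has degree at least two.

If $d\beta=f\mu$, then its variational derivative with respect to $\rho$ vanishes. This says $f-qf_q=0$. So $f=0$ in the rows without $q$. In the other two rows, $d\beta=c\,\omega^m$ or $d\beta=c(S)\,dS\wedge\omega^m$.

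If $d\beta=f\omega^j$ or $d\beta=f\,dS\wedge\omega^j$ with $j<m$, then closedness forces $f_q=0$.

So in case (I), $d\beta$ is $c\,\omega^{j+1}$ or, for even $n$, $f(q)\,dq\wedge\omega^j$. In case (II), it is $f(S)\,dS\wedge\omega^j$ or, for odd $n$, $f(S,q)\,dS\wedge dq\wedge\omega^j$. These are exactly the differentials of the forms in the table. ∎

## 6. The hypothesis on $P_\rho$ cannot be dropped

Take $M=\mathbb R^2$ and $P=P(S)$ with $P'\ne0$. This is the isobaric-entropy law of [1]. Let $\mathsf J$ be rotation by $\pi/2$, and regard $Y=\rho^{-1}\mathsf J\nabla P$ as a derivation.

The forms $\mu$ and $\iota_Y\mu=\pm dP$ are advected. So $Y$ commutes with $\mathcal D$, and $\operatorname{div}(\rho Y)=0$.

The momentum equation reads $\mathcal D^2x=\mathsf JYx$. Hence $w=Y^kx$ satisfies $\mathcal D^2w=\mathsf JYw$, and therefore

$$\mathcal D\big(|\mathcal Dw|^2-w\cdot\mathsf JYw\big)=-Y(w\cdot\mathsf J\mathcal Dw).$$

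It follows that

$$T_k=\rho\,\big(|Y^ku|^2-Y^kx\cdot\mathsf JY^{k+1}x\big)$$

is conserved for every $k\ge1$. Here $X_{T_k}=2(-1)^kY^{2k}u$, so the entropy component of (13) has order $2k$ in $u$. For a density of order zero, that component contains no derivatives of $u$.

Thus this degenerate law has conservation laws of arbitrarily high order that are not the sum of an order-zero density and a Casimir of the bracket on $(u,\rho,S)$.

## References

1. S. C. Anco, A. Dar, N. Tufail, *Conserved integrals for inviscid compressible fluid flow in Riemannian manifolds*, Proc. R. Soc. A 471 (2015); arXiv:1503.08859.
2. S. C. Anco, A. Dar, *Classification of conservation laws of compressible isentropic fluid flow in n>1 spatial dimensions*, arXiv:0902.3405; *Conservation laws of inviscid non-isentropic compressible fluid flow in n>1 spatial dimensions*, arXiv:0911.0882.
3. Applicable Analysis (1997), doi:10.1080/00036819708840534.
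4. B. A. Khesin, Yu. V. Chekanov, *Invariants of the Euler equations for ideal or barotropic hydrodynamics and superconductivity in D dimensions*, Physica D 40 (1989), 119.
5. S. C. Anco, *New conserved vorticity integrals for moving surfaces in multi-dimensional fluid flow*, J. Math. Fluid Mech. 15 (2013), 439; arXiv:1209.4251.
6. S. C. Anco, G. M. Webb, *Hierarchies of new invariants and conserved integrals in inviscid fluid flow*, arXiv:1809.01544.
7. A. Shevyakov, *Local conservation laws, symmetries and Hamiltonian structure of three-dimensional incompressible Euler flow*, arXiv:2609.23772 (2026).
8. A. Lifschitz, E. Hameiri, *Local stability conditions in fluid dynamics*, Phys. Fluids A 3 (1991), 2644.
9. J. E. Marsden, T. Ratiu, A. Weinstein, *Semidirect products and reduction in mechanics*, Trans. Amer. Math. Soc. 281 (1984), 147.
10. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer, 1993.
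11. I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.
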